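\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clarke}{\partial^{*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Persistent Intrinsic Volumes\\ without Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
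\maketitle
\emergencystretch 3em

\begin{abstract}
Cohen-Steiner and Commaret showed that the intrinsic volumes of a mildly regular compact set can be estimated from an approximation of it, with an error linear in the Hausdorff distance. We give a short proof of their theorem that uses neither persistence diagrams nor Morse theory on non-smooth sets. We show that the intersections of the set with concentric balls have the same homology as the sublevel sets of one explicit function on $\R^d$. The theorem then follows from an inequality between ranks. We also show that one borderline case of the original statement is false.
\end{abstract}

\section{Introduction}

The intrinsic volumes $V_0(X),\dots,V_d(X)$ of a shape $X\subset\R^d$ include, up to constants, its Euler characteristic, its boundary area and its volume. They are not continuous for the Hausdorff distance, so some filtering is needed to read them from an approximation $Y$ of $X$. Cohen-Steiner and Commaret \cite{PIV} proposed the following method. For a sufficiently regular set $Z$, the integral over $x$ of $\chi(Z\cap B(x,r))$ is a polynomial in $r$ whose normalized coefficients are the $V_i(Z)$. Replace the Betti numbers in this integral by the ranks of the maps induced in homology by the inclusion
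\[ Y^{\eps}\cap B(x,r)\subset Y^{3\eps}\cap B(x,r), \]
where $Y^t$ is the closed $t$-offset of $Y$, and fit a polynomial to the result. The normalized coefficients of this polynomial are the \emph{persistent intrinsic volumes} $V_i^\eps(Y)$. The main theorem of \cite{PIV} says that their error is linear in $\eps$. The purpose of this paper is to simplify its proof.

\paragraph{Previous work}
Linear rates for the first intrinsic volume had been obtained through persistent homology in \cite{CE,EP}. The only proof we know of the general theorem is that of \cite{PIV}, and it has two substantial components. The first compares persistence diagrams. It uses interval decompositions, the isometry theorem \cite{CSGO}, induced matchings \cite{BL} and an extension of the stability theorem for images \cite{CEHM}. The second bounds the number of bars of a diagram. It uses Commaret's Morse theory for offsets \cite{Com}, which extends that of Fu \cite{Fu} for sets with positive reach and is built on non-smooth analysis and generalized principal curvatures.

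More recently, Cohen-Steiner and Commaret \cite{NC} proved a continuity theorem for normal cycles, again by means of persistence diagrams. There they apply the Vietoris--Begle theorem to relations with acyclic fibers in order to interleave persistence modules. We use the same tool, in a way that goes back to Dowker's study of relations \cite{Dowker}.

\paragraph{Contributions}
We give a new proof of the following theorem of \cite{PIV}. Here $K(Z)\coloneqq\Hm^d(Z)+\Hm^{d-1}(\Nor(Z))$, where $\Nor(Z)$ is the unit normal bundle, and $C_d$ depends only on $d$.

\begin{theorem*}[Main Results]
Let $X,Y\subset\R^d$ be non-empty compact sets, $\mu\in(0,1]$ and $\eps>0$. Assume that $d_H(X,Y)\le\eps\le\frac14\reach_\mu(X)$. Unless both of these inequalities are equalities, we have for $0\le i\le d$
\begin{equation}\label{eq:main1}
|V_i^\eps(Y)-V_i(X^{2\eps})|\le C_d\,K(X^{2\eps})\,\frac{\eps}{\mu}.
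\end{equation}
If $\reach(X)>0$, we have in all cases
\begin{equation}\label{eq:main2}
|V_i(X)-V_i(X^{2\eps})|\le C_d\left(K(X)+K(X^{2\eps})\right)\frac{\eps}{\mu}.
\end{equation}
\end{theorem*}

The case $d_H(X,Y)=\eps=\frac14\reach_\mu(X)$ is not excluded in \cite{PIV}, but two concentric circles show that \eqref{eq:main1} fails there (Remark~\ref{rem:border}). Nothing else is lost: we also recover the finer bounds of \cite{PIV} in terms of curvature mass, with constants that are no larger.

We keep the overall plan of \cite{PIV}, which is to bound a homological error for each center $x$ by the number of normals through $x$, to integrate, and to extract coefficients. We replace both of its components.

In place of the Morse theory of \cite{Com,Fu}, we show that for a set $D$ with positive reach, $D\cap B(x,r)$ has the same homology as the sublevel set
\[ \Bigl\{z\in\R^d \Bigm| \frac{|z-x|^2}{1-\theta}+\frac{d_D(z)^2}{\theta}\le r^2\Bigr\} \]
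when $\theta$ is small. Up to a change of variable, this function is a Moreau envelope \cite{Moreau}. Its gradient is Lipschitz and its critical points correspond to the normals through $x$, so the textbook Morse inequality applies. An offset $Z$ is reduced to this case by erosion, as in \cite{CCLT,Com}. The new point is that this reduction is exact: if $D$ is the erosion of $Z$ by a small $s$, then $Z\cap B(x,r)$ and $D\cap B(x,r+s)$ have the same homology. These two identifications are the core of the paper.

In place of persistence diagrams, we squeeze the rank defining the estimator between two ranks that depend only on $X^{2\eps}$, as in homology inference \cite{CL,CEH}. One estimate then gives both \eqref{eq:main1} and \eqref{eq:main2}. No result of \cite{PIV} is used in the proof.

\section*{Outline}
\begin{itemize}
\item Section~\ref{sec:distance} recalls facts on distance functions and constructs a retraction of small offsets of $X$ onto $X$.
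\item Section~\ref{sec:volumes} defines intrinsic volumes and the count of normals, and describes the erosion of an offset.
\item Section~\ref{sec:balls} bounds the homology of intersections with balls by the count of normals.
\item Section~\ref{sec:persistent} proves the Main Results.
\end{itemize}

\section{Distance functions and $\mu$-reach}\label{sec:distance}

This section collects what we need about closest points. Balls $B(x,r)$ are closed, and empty when $r<0$. For a non-empty closed set $D\subset\R^d$, we write $d_D$ for the distance to $D$, $D^t\coloneqq\{d_D\le t\}$ for its offsets and $\Gamma_D(z)$ for the set of points of $D$ closest to $z$.

\begin{definition}[Reach and $\mu$-reach]
The \emph{reach} of $D$ is the supremum of the $t$ such that $\Gamma_D(z)$ is a single point $\xi_D(z)$ whenever $d_D(z)<t$. For $z\notin D$, put
\[ \clarke d_D(z)\coloneqq\Conv\{(z-y)/|z-y| \mid y\in\Gamma_D(z)\}. \]
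The \emph{$\mu$-reach} of $D$ is the supremum of the $t$ such that all vectors of $\clarke d_D(z)$ have norm at least $\mu$ whenever $0<d_D(z)<t$.
\end{definition}

When $\reach(D)>0$, the normal cone $\Nor(D,y)$ is the convex cone polar to the tangent cone of $D$ at $y$. The set $\Nor(D)$ consists of the pairs $(y,n)$ with $y\in\partial D$ and $n$ a unit vector of $\Nor(D,y)$. The following facts are classical, see \cite[4.8]{Fed59} and \cite[Chapter 4]{RZ}.

\begin{proposition}[Sets with positive reach]\label{prop:federer}
Let $\reach(D)>0$.
\begin{enumerate}
\item On $\{d_D<\reach(D)\}$, the map $\xi_D$ is locally Lipschitz and $d_D^2$ is differentiable with gradient $2(z-\xi_D(z))$.
\item Let $y\in D$, $|n|=1$ and $0<t<\reach(D)$. Then $(y,n)\in\Nor(D)$ if and only if $\xi_D(y+tn)=y$.
\item Every point of $\partial D$ has a unit normal. If $\partial D$ is compact, then $\Nor(D)$ is $(d-1)$-rectifiable with finite $\Hm^{d-1}$-measure.
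\end{enumerate}
\end{proposition}

The next lemma is a slight variant of \cite[4.15]{Fed59}.

\begin{lemma}[Intersections with small balls]\label{lem:ball}
If $d_D(z)\le\rho\le\reach(D)$ and $d_D(z)<\reach(D)$, then $D\cap B(z,\rho)$ is contractible.
\end{lemma}

\begin{proof}
For $y\in D\cap B(z,\rho)$ and $\tau\in[0,1]$, let $y_\tau=(1-\tau)y+\tau z$. Then $d_D(y_\tau)<\reach(D)$, by the bound $d_D(y_\tau)\le\tau\rho$ if $\tau<1$ and by assumption if $\tau=1$. Moreover
\[ |\xi_D(y_\tau)-z|\le|y-y_\tau|+|y_\tau-z|\le\rho. \]
So $(\tau,y)\mapsto\xi_D(y_\tau)$ contracts $D\cap B(z,\rho)$ to the point $\xi_D(z)$.
\end{proof}

The $\mu$-reach enters through the following retraction. It is known in close forms, see \cite[Theorem 12]{KSCRW} and, for the bound on displacements, \cite{Com}. We include the usual pseudo-gradient proof.

\begin{lemma}[Controlled retraction]\label{lem:flow}
Let $X$ be compact, $0<w<\reach_\mu(X)$ and $0<\nu<\mu$. There is a homotopy $\Phi_\tau:X^w\to X^w$, $\tau\in[0,1]$, such that
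\[ d_X(\Phi_\tau(z))\le(1-\tau)\,d_X(z),\qquad |\Phi_\tau(z)-z|\le\tau\, d_X(z)/\nu . \]
\end{lemma}

\begin{proof}
Let $O=\{0<d_X<\reach_\mu(X)\}$. For $z_0\in O$, let $v$ be the direction of the shortest vector of $\clarke d_X(z_0)$. Its inner product with every vector of $\clarke d_X(z_0)$ is at least $\mu$. Since limits of closest points are closest points, the inequality
\[ \langle v,z-y\rangle\ge\nu\, d_X(z)\qquad\text{for all }y\in\Gamma_X(z) \]
holds for $z$ near $z_0$. A partition of unity gives a smooth field $v$ on $O$, with $|v|\le1$, that satisfies this inequality everywhere.

Let $\varphi_t$ be the flow of the locally Lipschitz field $-d_X\,v$, and put $g(t)=d_X(\varphi_t(z))$. For $y\in\Gamma_X(\varphi_t(z))$ and $h\to0^+$,
\[ g(t+h)\le|\varphi_{t+h}(z)-y|\le(1-\nu h)\,g(t)+o(h). \]
Hence $-g\le g'\le-\nu g$ almost everywhere. The flow therefore exists for all $t\ge0$, and both $g(t)$ and the speed are at most $e^{-\nu t}d_X(z)$. In particular $\varphi_t$ converges uniformly on $X^w\setminus X$ as $t\to\infty$. On this set, define $\Phi_\tau=\varphi_t$ for $\tau=1-e^{-\nu t}$, $t\in[0,\infty]$. Integrating the speed gives the second bound, which also shows that $\Phi_\tau$ extends continuously to $X$ by the identity.
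\end{proof}

\section{Intrinsic volumes and normal bundles}\label{sec:volumes}

We first recall the setting in which the Main Results are stated.

\begin{definition}[Sets admitting a normal bundle]
A non-empty compact set $Z$ \emph{admits a normal bundle} if it has positive reach, or if it is a Lipschitz domain and $C\coloneqq\overline{\R^d\setminus Z}$ has positive reach. In the second case, $\Nor(Z)\coloneqq\{(p,-n)\mid(p,n)\in\Nor(C)\}$. The two definitions of $\Nor(Z)$ agree when both apply.
\end{definition}

For $0<u<\reach_\mu(X)$, the offset $X^u$ is a set of the second kind \cite{CCLT}. This is what gives a meaning to $K(X^{2\eps})$. If $Z$ admits a normal bundle, the kinematic formula (\cite[Section 6]{Fed59}, \cite[Theorem 9.35]{RZ}) reads
\[ Q_Z(r)\coloneqq\int_{\R^d}\chi(Z\cap B(x,r))\,dx=\sum_{i=0}^d\omega_{d-i}V_i(Z)\,r^{d-i}, \]
where $\omega_k$ is the volume of the unit $k$-ball. As in \cite{PIV}, we take this identity as the definition of the $V_i(Z)$.

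\begin{definition}[Count of normals]
Let $Z$ admit a normal bundle and let $x\in\R^d$. For $r\ge0$, put
\[ N^Z_x(r)\coloneqq\one_Z(x)+\card\{(p,n,t)\in\Nor(Z)\times(0,r]\mid x=p+tn\}, \]
and put $N_x^Z(r)=0$ for $r<0$. For $R>0$, let $m_R(Z)\coloneqq\int_{\R^d}N_x^Z(R)\,dx$.
\end{definition}

The map $(p,n,t)\mapsto p+tn$ is $\sqrt{2+R^2}$-Lipschitz on $\Nor(Z)\times(0,R]$. By the area formula \cite[3.2.20, 3.2.23]{GMT}, $m_R(Z)-\Hm^d(Z)$ is the integral of its Jacobian, which is called the $R$-curvature mass $M_R(Z)$ in \cite{PIV}. In particular
\begin{equation}\label{eq:area}
m_R(Z)\le\Hm^d(Z)+R\,(2+R^2)^{d/2}\,\Hm^{d-1}(\Nor(Z)).
\end{equation}
Thus, for almost every $x$, $N_x^Z$ is a finite non-decreasing step function.

The next lemma writes a set of the second kind as an offset of a set with positive reach that has the same normal lines.

\begin{lemma}[Erosion]\label{lem:erosion}
Let $Z$ be a compact Lipschitz domain, $C=\overline{\R^d\setminus Z}$ and $0<s<\reach(C)$. The compact set $D\coloneqq\{d_C\ge s\}$ has the following properties.
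\begin{enumerate}
\item $D^s=Z$ and $\reach(D)\ge s$.
\item $N_x^Z(r)=N_x^D(r+s)$ for all $r\ge0$ and $x\notin\partial Z$.
\item $D\cap B(z,s)$ is contractible for every $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:federer} applied to $C$, we have $d_C(p-tn)=t$ for $(p,n)\in\Nor(Z)$ and $0\le t\le s$. Moreover, every $z\in Z\setminus D$ is of the form $p-tn$ with $0\le t<s$, in a unique way if $t>0$. For such a $z$ and any $y\in D$,
\[ |y-z|\ge|y-p|-t\ge s-t, \]
with equality for $y=p-sn$. If $t>0$, equality forces $z\in[p,y]$ and $|y-p|=s$, so $p-sn$ is the only closest point. Points outside $Z$ are interior to $C$, hence at distance more than $s$ from $D$. This proves (1), and shows that $\{d_D<s\}=\interior Z$.

Taking $t=s/2$ and applying Proposition~\ref{prop:federer}(2) to $D$, we find $\Nor(D)=\{(p-sn,n)\mid(p,n)\in\Nor(Z)\}$. Hence
\[ N_x^D(r+s)=\one_D(x)+\card\{(p,n,t)\in\Nor(Z)\times(-s,r]\mid x=p+tn\}. \]
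For $x\notin\partial Z$, there is exactly one such triple with $t\le0$ if $x\in Z\setminus D$, and there is none otherwise. This proves (2).

For $z\in\interior Z$, claim (3) is Lemma~\ref{lem:ball}. For $z\in\partial Z$, a point $y$ lies in $D\cap B(z,s)$ if and only if $d_C(y)=|y-z|=s$, that is, $y=z+sn$ for a unit vector $n\in\Nor(C,z)$. As $C$ is locally the epigraph of a Lipschitz function, its tangent cone at $z$ has interior points, so the convex cone $\Nor(C,z)$ contains no line. Its unit vectors thus form a non-empty set that contracts to any one of them along great arcs.
\end{proof}

\section{Homology of intersections with balls}\label{sec:balls}

In this section we show that the count of normals through $x$ controls the homology of the sets $Z\cap B(x,r)$. As in \cite{PIV}, $H_j$ denotes \v Cech homology with coefficients in a fixed field. We put $H=\bigoplus_jH_j$, and unnamed maps are induced by inclusions. Once $x$ is fixed, we write $A_r\coloneqq A\cap B(x,r)$ for any set $A$.

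We use two classical tools. The first is the Vietoris--Begle theorem \cite{Begle}: a continuous surjection between compact metric spaces with contractible fibers induces an isomorphism on $H$. Applying it to the two coordinate projections of $\R^d\times\R^d$ gives the following.

\begin{lemma}[Relations with contractible fibers]\label{lem:relation}
Let $(E_r)$ be an increasing family of compact subsets of $\R^d\times\R^d$, with projections $E'_r$ and $E''_r$. If all fibers of $E_r\to E'_r$ and $E_r\to E''_r$ are contractible, there are isomorphisms $H(E'_r)\cong H(E''_r)$ that commute with the maps induced by inclusions.
\end{lemma}

The second is the Morse inequality, which we need for functions with Lipschitz gradient (compare \cite{Fu}).

\begin{lemma}[Morse inequality]\label{lem:morse}
Let $F$ be a function with locally Lipschitz gradient on an open subset of $\R^d$. Let $\alpha\le\beta$ be regular values with $\{F\le\beta\}$ compact. Assume that $\nabla F$ is differentiable, with invertible derivative, at every critical point. Then the kernel and the cokernel of $H(\{F\le\alpha\})\to H(\{F\le\beta\})$ have dimension at most the number of critical points in $\{\alpha<F<\beta\}$.
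\end{lemma}

\begin{proof}
These critical points are isolated, hence finite in number. Place one of them at the origin, let $L$ be the Hessian there, and let $q(z)=F(0)+\frac12\langle Lz,z\rangle$. Then $\nabla F-\nabla q=o(|z|)$ and $F-q=o(|z|^2)$. Take a smooth $\psi:\R^d\to[0,1]$, supported in the unit ball and equal to $1$ near $0$, and replace $F$ by $F+\psi(z/\rho)\,(q-F)$. On $B(0,\rho)$ the new gradient differs from $Lz$ by at most $o(1)|z|$ as $\rho\to0$. For small $\rho$ we have therefore changed neither the critical points nor the two sublevel sets.

We may thus assume that $F$ is a non-degenerate quadratic polynomial near each of these points. The proofs in \cite[\S3]{Milnor} now apply as written, since they use only this normal form and the flow of a locally Lipschitz gradient field. They show that, up to homotopy, $\{F\le\beta\}$ is obtained from $\{F\le\alpha\}$ by attaching one cell per critical point. Both sets are compact manifolds with boundary, so their \v Cech and singular homologies agree, and the exact sequence of the pair gives the claim.
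\end{proof}

We can now prove the key statement. Given $Z$ and $x$, call $r\in\R$ \emph{regular} if $r\ne0$ and $N_x^Z$ is continuous at $r$.

\begin{proposition}[Normals control homology]\label{prop:key}
Let $Z$ admit a normal bundle. For almost every $x$, the function $N=N_x^Z$ is finite and, for all regular $r\le r'$, the kernel and the cokernel of $H(Z_r)\to H(Z_{r'})$ have dimension at most $N(r')-N(r)$. In particular, taking $r<0$, $\dim H(Z_{r'})\le N(r')$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to positive reach.} If $Z$ is of the second kind, take $s$ and $D$ as in Lemma~\ref{lem:erosion}. For $r\ge0$, the set
\[ \{(y,z)\in D\times B(x,r)\mid |y-z|\le s\} \]
projects onto $D_{r+s}$ and onto $Z_r$. Its fibers are the convex sets $B(x,r)\cap B(y,s)$ and the contractible sets $D\cap B(z,s)$. By Lemma~\ref{lem:relation}, $H(Z_r)\cong H(D_{r+s})$ compatibly with inclusions. We also have $N_x^Z(r)=N_x^D(r+s)$ for $x$ outside the null set $\partial Z$. So the claim for $Z$ follows from the claim for $D$, by adding $s$ to the positive radii and keeping the negative ones.

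\emph{Step 2: passage to a function on $\R^d$.} Now let $Z=D$ have positive reach. It is enough to treat radii up to a fixed integer $T$. Choose $\theta\in(0,1)$ with $\sqrt\theta\,T<\reach(D)$, and put
\[ f(y,z)\coloneqq\frac{|z-x|^2}{1-\theta}+\frac{|z-y|^2}{\theta}
=|y-x|^2+\frac{|z-\theta x-(1-\theta)y|^2}{\theta(1-\theta)}, \]
\[ F(z)\coloneqq\min_{y\in D}f(y,z)=\frac{|z-x|^2}{1-\theta}+\frac{d_D(z)^2}{\theta}. \]
For $0\le r\le T$, consider the set $\{(y,z)\in D\times\R^d\mid f(y,z)\le r^2\}$. By the second expression of $f$, its first projection is $D_r$ and the fibers are closed balls. Its second projection is $\{F\le r^2\}$. By the first expression of $f$, the fiber over $z$ is $D\cap B(z,\rho)$ for some $\rho\le\sqrt\theta\,T$, and it is contractible by Lemma~\ref{lem:ball}. Lemma~\ref{lem:relation} gives
\[ H(D_r)\cong H(\{F\le r^2\}), \]
compatibly with inclusions.

\emph{Step 3: critical points.} The compact set $\{F\le T^2\}$ lies in the open set $\Omega=\{d_D<\reach(D)\}$. On $\Omega$,
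\[ \nabla F(z)=\frac{2}{1-\theta}\,(G(z)-x),\qquad\text{where }G(z)\coloneqq\xi_D(z)+\frac{z-\xi_D(z)}{\theta}. \]
The map $G$ is locally Lipschitz and does not depend on $x$. By Rademacher's theorem and the area formula, it sends to a null set the points where its derivative does not exist or is singular. So $F|_\Omega$ satisfies the non-degeneracy assumption of Lemma~\ref{lem:morse} for almost every $x$.

It remains to solve $G(z)=x$. On $D$ we have $G(z)=z$, which gives one critical point, with value $0$, if $x\in D$ and none otherwise. A point of $\Omega\setminus D$ is uniquely of the form $z=y+\theta tn$ with $(y,n)\in\Nor(D)$ and $0<\theta t<\reach(D)$, a range that includes all $t\in(0,T]$. It is critical if and only if $y+tn=x$, and then
\[ F(z)=(1-\theta)t^2+\theta t^2=t^2 . \]
Thus $\{F\le r^2\}$ contains exactly $N(r)$ critical points for $0\le r\le T$, and $r^2$ is a regular value if $r$ is regular. We conclude by Lemma~\ref{lem:morse}, using the level $-1$ for negative radii.
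\end{proof}

It follows that, on average over $r$, few homology classes of $Z_r$ are lost in a small window around $r$.

\begin{lemma}[Averaging the rank defect]\label{lem:average}
Let $Z$, $x$ and $N$ be as in Proposition~\ref{prop:key}, let $a,b\ge0$, and put
\[ \delta(r)\coloneqq\dim H(Z_r)-\rank\bigl(H(Z_{r-a})\to H(Z_{r+b})\bigr). \]
Then $\int_0^R\delta(r)\,dr\le(a+2b)\,N(R)$ for every $R>0$.
\end{lemma}

\begin{proof}
Discard the finitely many $r\in[0,R]$ for which one of $r-a$, $r$, $r+b$ is not regular. By Proposition~\ref{prop:key}, $\delta$ is constant between them. The number $\delta(r)$ is at most the dimension of the cokernel of $H(Z_{r-a})\to H(Z_r)$ plus that of the kernel of $H(Z_r)\to H(Z_{r+b})$. Hence
\[ \delta(r)\le N(r+b)-N(r-a). \]
For $r\le R-b$, the right-hand side involves only the $N(R)$ unit jumps of $N$ in $[0,R]$, and each is counted for $r$ in an interval of length at most $a+b$. The remaining $r$ form an interval of length at most $b$, on which we use $\delta(r)\le\dim H(Z_r)\le N(R)$.
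\end{proof}

\section{Persistent intrinsic volumes}\label{sec:persistent}

We now recall the estimator of \cite{PIV} and prove the Main Results.

\begin{definition}[Persistent intrinsic volumes]
For compact sets $U\subset W$, let
\[ Q_{U,W}(r)\coloneqq\int_{\R^d}\sum_j(-1)^j\rank\bigl(H_j(U_r)\to H_j(W_r)\bigr)\,dx . \]
The numbers $V_i^{\eps,R}(Y)$ are defined by writing the orthogonal projection of $Q_{Y^\eps,Y^{3\eps}}$ in $L^2([0,R])$ onto the polynomials of degree at most $d$ as $\sum_i\omega_{d-i}V_i^{\eps,R}(Y)\,r^{d-i}$. We put $V_i^\eps\coloneqq V_i^{\eps,1}$.
\end{definition}

The next lemma serves only to check that this makes sense.

\begin{lemma}[The definition is well posed]
The ranks above are Borel functions of $(x,r)$. If $U\subset Z\subset W$ for some $Z$ admitting a normal bundle, then $Q_{U,W}\in L^\infty([0,R])$.
\end{lemma}

\begin{proof}
Let $U[k]$ be the union of the closed dyadic cubes of side $2^{-k}$ that meet $U_r$, and define $W[k]$ likewise. For a given cube, meeting $U_r$ or $W_r$ is a closed condition on $(x,r)$. So for $k\ge l$ the rank $\rho_{k,l}$ of $H_j(U[k])\to H_j(W[l])$ is Borel. By the continuity of \v Cech homology \cite[Chapter X]{ES}, $H_j(U_r)$ and $H_j(W_r)$ are the inverse limits of the finite-dimensional spaces $H_j(U[k])$ and $H_j(W[l])$. Hence $\lim_k\rho_{k,l}$ is the rank of $H_j(U_r)\to H_j(W[l])$, and $\lim_l\lim_k\rho_{k,l}$ is the rank of $H_j(U_r)\to H_j(W_r)$.

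For almost every $(x,r)$ with $r\le R$, the sum of the ranks is at most $\dim H(Z_r)\le N_x^Z(R)$. Thus $|Q_{U,W}|\le m_R(Z)$ almost everywhere on $[0,R]$.
\end{proof}

Both Main Results are instances of the following estimate.

\begin{theorem}[Sandwich estimate]\label{thm:sandwich}
Let $X$ be compact, $0<w<\reach_\mu(X)$ and $0\le u\le w$. If $u=0$, assume that $\reach(X)>0$. Put $Z=X^u$, and let $U,W$ be compact sets with $X\subset U\subset Z\subset W\subset X^w$. Then for every $R>0$,
\[ \|Q_{U,W}-Q_Z\|_{L^1([0,R])}\le\frac{2w-u}{\mu}\,m_R(Z). \]
\end{theorem}

\begin{proof}
Take $\nu<\mu$ and $\Phi$ as in Lemma~\ref{lem:flow}, and put $a=u/\nu$, $b=(w-u)/\nu$ and $\sigma=1-u/w$. The map $\Phi_1$ sends $Z$ into $X\subset U$ and moves its points by at most $a$. The map $\Phi_\sigma$ sends $W$ into $Z$ and moves its points by at most $b$. For all $x$ and $r$ we thus have maps
\[ Z_{r-a}\xrightarrow{\ \Phi_1\ }U_r\hookrightarrow W_r\xrightarrow{\ \Phi_\sigma\ }Z_{r+b}. \]
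Their composite is $\Phi_1$, because $\Phi_\sigma$ fixes $X$. It is homotopic to the inclusion through the maps $\Phi_\tau$, which send $Z_{r-a}$ into $Z_r$. On the other hand, the inclusion $U_r\subset W_r$ factors through $Z_r$. In each degree $j$, therefore,
\[ \rank\bigl(H_j(Z_{r-a})\to H_j(Z_{r+b})\bigr)\le\rank\bigl(H_j(U_r)\to H_j(W_r)\bigr)\le\dim H_j(Z_r). \]
So the integrands defining $Q_{U,W}(r)$ and $Q_Z(r)$ differ by at most the number $\delta(r)$ of Lemma~\ref{lem:average}. Integrating over $r$ and then over $x$ gives the bound $(a+2b)\,m_R(Z)=(2w-u)\,m_R(Z)/\nu$. Let $\nu$ tend to $\mu$.
\end{proof}

We pass to coefficients in the same way as \cite{PIV}. Let $L_j(t)=\sum_k\ell_{j,k}t^k$ be the Legendre polynomials on $[0,1]$, with $|L_j|\le1$ and $\int_0^1L_j^2=1/(2j+1)$. The projection of $g\in L^2([0,R])$ onto the polynomials of degree at most $d$ is
\[ \sum_{j=0}^d\frac{2j+1}{R}\,L_j(r/R)\int_0^Rg(t)\,L_j(t/R)\,dt . \]
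Its coefficient of $\omega_{d-i}\,r^{d-i}$ is therefore bounded in absolute value by
\begin{equation}\label{eq:coef}
\frac{c_{i,d}}{R^{d-i+1}}\,\|g\|_{L^1([0,R])},\qquad\text{where }c_{i,d}\coloneqq\frac1{\omega_{d-i}}\sum_{j=d-i}^d(2j+1)\,|\ell_{j,d-i}|.
\end{equation}

\begin{theorem}[Linear rates]\label{thm:rates}
Let $X,Y$ be non-empty compact sets and $\eps,R>0$.
\begin{enumerate}
\item If $d_H(X,Y)\le\eps$ and $3\eps+d_H(X,Y)<\reach_\mu(X)$, then
\[ |V_i^{\eps,R}(Y)-V_i(X^{2\eps})|\le\frac{6\,c_{i,d}\,\eps}{\mu R^{d-i+1}}\,m_R(X^{2\eps}). \]
\item If $\reach(X)>0$ and $2\eps<\reach_\mu(X)$, then
\[ |V_i(X)-V_i(X^{2\eps})|\le\frac{c_{i,d}\,\eps}{\mu R^{d-i+1}}\left(4\,m_R(X)+2\,m_R(X^{2\eps})\right). \]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), put $u=2\eps$ and $w=3\eps+d_H(X,Y)\le4\eps$. Then
\[ X\subset Y^\eps\subset X^{2\eps}\subset Y^{3\eps}\subset X^w, \]
so Theorem~\ref{thm:sandwich} bounds the $L^1$ norm of $Q_{Y^\eps,Y^{3\eps}}-Q_{X^{2\eps}}$ by $6\eps\,m_R(X^{2\eps})/\mu$.

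For (2), apply Theorem~\ref{thm:sandwich} with $U=X$, $W=X^{2\eps}$ and $w=2\eps$, once with $u=0$ and once with $u=2\eps$. In $L^1$, the function $Q_{U,W}$ is then within $4\eps\,m_R(X)/\mu$ of $Q_X$ and within $2\eps\,m_R(X^{2\eps})/\mu$ of $Q_{X^{2\eps}}$.

In both cases \eqref{eq:coef} concludes, since the projection fixes the polynomials $Q_X$ and $Q_{X^{2\eps}}$.
\end{proof}

\begin{proof}[Proof of the Main Results]
We have $2\eps<\reach_\mu(X)$, and we have $3\eps+d_H(X,Y)<\reach_\mu(X)$ unless both inequalities in the hypothesis are equalities. Apply Theorem~\ref{thm:rates} with $R=1$, and note that $m_1\le3^{d/2}K$ by \eqref{eq:area}.
\end{proof}

The constant $P(i,d)$ of \cite{PIV} equals $8c_{i,d}$. So Theorem~\ref{thm:rates} also gives Theorem 6.8 of that paper, outside the borderline case, and the positive reach case of its Theorem 6.10.

\begin{remark}[The borderline case is false]\label{rem:border}
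Let $X$ and $Y$ be concentric circles in $\R^2$ of radii $4\eps$ and $3\eps$, and let $\mu=1$. Then $d_H(X,Y)=\eps=\frac14\reach_\mu(X)$. The set $Y^{3\eps}$ is a closed disk, so its intersections with balls are convex. The integrand of $Q_{Y^\eps,Y^{3\eps}}(r)$ is thus $1$ if $B(x,r)$ meets $Y^\eps$, and $0$ otherwise. Hence $Q_{Y^\eps,Y^{3\eps}}(r)$ is the area of $Y^{\eps+r}$, which tends to $\pi r^2$ uniformly on $[0,1]$ as $\eps\to0$, and $V_0^\eps(Y)\to1$. But $X^{2\eps}$ is an annulus, so $V_0(X^{2\eps})=0$, while $K(X^{2\eps})$ stays bounded. This contradicts \eqref{eq:main1}.

The argument of \cite{PIV} uses the lower bound $\mu$ on $\clarke d_X$ also on the level set $\{d_X=4\eps\}$, where the definition of the $\mu$-reach does not provide it. If this bound is assumed, our proof covers the borderline case too. Indeed, by upper semicontinuity of $\clarke d_X$ we then have $\reach_{\mu'}(X)>4\eps$ for all $\mu'<\mu$, and we let $\mu'$ tend to $\mu$.
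\end{remark}

\begin{remark}[Controlled homotopy equivalences]
Theorem 1.1 of \cite{PIV} follows in the same way. Let $Z$ and $Z'$ admit normal bundles. Suppose that maps $Z\to Z'$ and $Z'\to Z$ move points by at most $c$, and are homotopy inverse through homotopies that move points by at most $2c$. Then $H(Z_{r-c})\to H(Z_{r+c})$ factors through $H(Z'_r)$, and symmetrically. So $|\chi(Z_r)-\chi(Z'_r)|$ is at most the sum of the rank defects of $Z$ and $Z'$ for $a=b=c$. Lemma~\ref{lem:average}, \eqref{eq:coef} and \eqref{eq:area} give $|V_i(Z)-V_i(Z')|\le C_d\,c\,(K(Z)+K(Z'))$.
\end{remark}

\end{document}
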